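\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{On the limits of Bombieri's asymptotic sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ford proved that no fixed level of distribution $x^\nu$, $\nu<1$, forces
Bombieri's asymptotic formula for $\sum_{n\le x}a_n\Lambda_k(n)$. We give a
short proof, in which $a_n-1$ is the Liouville function multiplied by a
centered count of the prime factors of $n$ in an interval. The same sequences
are orthogonal to the M\"obius function, which answers a question of Ford.
\end{abstract}

\maketitle

\section{Introduction}

Let $(a_n)$ be a sequence of non-negative real numbers. A sieve tries to
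determine how much weight the sequence places on primes and almost primes, using
only estimates of the form
\[
A_d(x):=\sum_{\substack{n\le x\\ d\mid n}}a_n=g(d)A(x)+r_d(x),
\]
with $g$ multiplicative. Its limitations already appear in the simplest case
$A(x)=x$, $g(d)=1/d$, and we make this choice throughout. The strength of the
available information is measured by the exponent $\nu$ in the hypothesis
\[
R(\nu):\qquad \sum_{d\le x^\nu}|r_d(x)|\ll_{\nu,B}\frac{x}{(\log x)^B}
\quad\text{for every }B>0.
\]
Integers with at most $k$ distinct prime factors are counted by
\begin{equation}\label{def}
S_k(x)=\sum_{n\le x}a_n\Lambda_k(n),\qquad
\Lambda_k(n)=\sum_{d\mid n}\mu(d)\log^k(n/d),
\end{equation}
where $\Lambda_1=\Lambda$ is the von Mangoldt function. Comparison with the
sequence $a_n=1$ suggests that
\begin{equation}\label{expected}
T_k(x):=\frac{S_k(x)}{kx(\log x)^{k-1}}\longrightarrow 1\qquad(x\to\infty).
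\end{equation}

Let $\lambda$ be the Liouville function, the completely multiplicative function
equal to $-1$ at every prime. Selberg \cite{Se} observed that $1+\lambda(n)$
satisfies $R(\nu)$ for every $\nu<1$ and vanishes on the primes, so that
\eqref{expected} may be false for $k=1$. For $k\ge2$, on the other hand,
Bombieri \cite{Bo} proved that \eqref{expected} is true whenever $R(\nu)$ holds
for every $\nu<1$ (see also \cite{FI1}). Ford \cite[Theorem 1]{Fo} showed that
no single value of $\nu$ will do.

\begin{theorem}[Ford]\label{thm1}
Let $0<\nu<1$. For each of the following three statements, there is a sequence
with $0\le a_n\le2$ which satisfies both $R(\nu)$ and that statement.
\begin{enumerate}
\item[(i)] For all $k\ge1$, $T_k(x)$ tends to a limit $\xi_k<1$.
\item[(ii)] For all $k\ge1$, $T_k(x)$ tends to a limit $\xi_k>1$.
\item[(iii)] For all $k\ge1$,
$\displaystyle\liminf_{x\to\infty}T_k(x)<1<\limsup_{x\to\infty}T_k(x)$.
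\end{enumerate}
In particular, \eqref{expected} fails for all $k\ge1$ simultaneously.
\end{theorem}

Our purpose is to give a simple proof of this theorem. Ford remarks that one may
also require $a_n\in\{0,1,2\}$, and we recover this at the end of the paper.

Friedlander and Iwaniec \cite{FI2} overcame Selberg's obstruction by assuming
cancellation in certain bilinear sums of $\mu(n)a_n$. This led Ford to ask
whether counterexamples survive the much weaker assumption
\begin{equation}\label{nobias}
P(x):=\sum_{n\le x}a_n\mu(n)\ll_B\frac{x}{(\log x)^B}
\quad\text{for every }B>0.
\end{equation}
He proved that they do for $k\ge2$ \cite[Theorem 2]{Fo}, leaving open the case
$k=1$. Our sequences cover every $k\ge1$ without modification.

\begin{theorem}\label{thm2}
In each of the three cases of Theorem \ref{thm1}, the sequence may be chosen to
satisfy \eqref{nobias} as well.
\end{theorem}

Ford perturbs the sequence $a_n=1$ on integers all of whose prime factors are
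large. To retain $R(\nu)$ he solves a system of integral equations on simplices,
with one unknown function for each partition of a large integer, and a further
combinatorial identity is needed to evaluate $S_k(x)$. Ford and Maynard
\cite{FM} have since developed general constructions of this kind for sums over
primes, which accommodate bilinear information and make use of modified
Liouville functions supported on integers without small prime factors.

We go back instead to Selberg's example. For $n$ of size $X$, and with
$\delta=(1-\nu)/4$, we take
\[
a_n=1\pm\delta\lambda(n)\sum_{X^\delta<p\le X^{2\delta}}
\Bigl(\one_{p\mid n}-\frac1p\Bigr).
\]
The sum over $p$, familiar from the Tur\'an--Kubilius inequality, is bounded
because $p>X^\delta$. It does not disturb the cancellation of $\lambda$ on the
multiples of $d\le X^\nu$, because $dp\le X^{1-\delta}$. Hence there are no
equations to solve. For $k\ge2$, the bias in $S_k(x)$ arises because
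$\lambda\Lambda_k$ exhibits cancellation over all integers but not over the
multiples of $p$, where the products of $p$ with one other prime leave a main
term.

\section{Overall plan}\label{sec:plan}

The letter $p$ denotes a prime, and implied constants may depend on $\nu$, $k$
and $B$. We use the following classical estimates, valid for $y\ge1$ and $B>0$
(see \cite[Chapters 2 and 6]{MV}). They are two forms of the Prime Number
Theorem, the estimates of Mertens, and the count of squarefree integers:
\begin{gather}
\sum_{n\le y}\Lambda(n)=y+O\Bigl(\frac{y}{\log 2y}\Bigr),\qquad
\sum_{n\le y}\lambda(n)\ll\frac{y}{(\log 2y)^B},\label{pnt}\\
\sum_{n\le y}\frac{\Lambda(n)}{n}=\log y+O(1),\qquad
\sum_{p\le y}\frac{\log p}{p}=\log y+O(1),\label{mertens}\\
Q(y):=\sum_{n\le y}\mu^2(n)=\frac{6}{\pi^2}\,y+O(\sqrt y).\label{sqfree}
\end{gather}

We allow $k=0$ in the definition of $\Lambda_k$, so that
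$\Lambda_0(n)=\one_{n=1}$. Multiplying $1*\Lambda_k=\log^k$ by $\log$ and
convolving with $\mu$ gives the standard recurrence
\begin{equation}\label{rec}
\Lambda_{k+1}=\Lambda_k\log+\Lambda*\Lambda_k.
\end{equation}
Thus $\Lambda_k\ge0$, and consequently $\Lambda_k\le1*\Lambda_k=\log^k$. The
recurrence also gives the following routine estimates.

\begin{lemma}\label{lem}
Let $f$ be the constant function $1$ or the function $\lambda$. For $k\ge1$ and
$y\ge1$,
\[
F_k(y):=\sum_{n\le y}f(n)\Lambda_k(n)
=c_k\,y(\log y)^{k-1}+O\bigl(y(\log 2y)^{k-3/2}\bigr).
\]
If $f=1$, then $c_k=k$. If $f=\lambda$, then $c_1=-1$ and $c_k=0$ for $k\ge2$.
\end{lemma}

\begin{proof}
Let $\eps=\pm1$ be the value of $f$ at the primes. In both cases the stated
constants are determined by $c_1=\eps$ and $c_{k+1}=(1+\eps/k)c_k$. Higher prime
powers being negligible, \eqref{pnt} gives the case $k=1$, and \eqref{mertens}
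gives
\begin{equation}\label{fmertens}
\sum_{m\le y}\frac{f(m)\Lambda(m)}{m}=\eps\log y+O(1).
\end{equation}
Suppose that the lemma holds for $k$. Since $f$ is completely multiplicative,
\eqref{rec} implies
\[
F_{k+1}(y)=\sum_{n\le y}f(n)\Lambda_k(n)\log n
+\sum_{m\le y}f(m)\Lambda(m)F_k(y/m).
\]
By partial summation, the first sum is
$c_ky(\log y)^k+O(y(\log 2y)^{k-1/2})$. The second is
\[
c_ky\sum_{m\le y}\frac{f(m)\Lambda(m)}{m}\Bigl(\log\frac ym\Bigr)^{k-1}
+O\biggl(y\sum_{m\le y}\frac{\Lambda(m)}{m}
\Bigl(\log\frac{2y}m\Bigr)^{k-3/2}\biggr).
\]
Here the main term equals $(\eps/k)c_ky(\log y)^k+O(y(\log 2y)^{k-1})$, by
\eqref{fmertens} and partial summation. In the error term, the $m$ with
$2^i\le 2y/m<2^{i+1}$ contribute $O(y\,i^{k-3/2})$ by \eqref{mertens}. Summing
over $1\le i\le\log(2y)/\log2$ gives $O(y(\log 2y)^{k-1/2})$, which completes
the induction.
\end{proof}

Following Ford \cite[\S2]{Fo}, we work on one interval at a time and attach an
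arbitrary sign to each interval. Dyadic intervals will suffice. Put
\[
\delta=\frac{1-\nu}{4},\qquad
\theta_k=\delta\int_\delta^{2\delta}u^{k-2}\,du>0,\qquad
x_j=2^j,\qquad I_j=(x_{j-1},x_j].
\]
For every $j\ge j_0(\nu)$ we shall define numbers $b_n\in[-1,1]$, $n\in I_j$,
such that, uniformly for $y\in I_j$,
\begin{align}
\sum_{\substack{x_{j-1}<n\le y\\ d\mid n}}b_n
&\ll\frac{x_j}{d(\log x_j)^B}\qquad(1\le d\le x_j^{1-3\delta}),\label{A}\\
\sum_{x_{j-1}<n\le y}b_n\Lambda_k(n)
&=k\theta_k(y-x_{j-1})(\log x_j)^{k-1}
+O\bigl(x_j(\log x_j)^{k-3/2}\bigr),\label{B}\\
\sum_{x_{j-1}<n\le y}b_n\mu(n)&\ll x_j^{1-\delta},\label{C}
\end{align}
for all $B>0$ and $k\ge1$. The last estimate is needed only for Theorem
\ref{thm2}.

\begin{proof}[Deduction of Theorems \ref{thm1} and \ref{thm2}]
Choose signs $\sigma_j=\pm1$. Let $a_n=1+\sigma_jb_n$ if $n\in I_j$ with
$j\ge j_0$, and let $a_n=1$ for the finitely many remaining $n$. Then
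$0\le a_n\le2$. Let $x$ be large. The intervals $I_j$ which meet $[1,x]$ have
$x_j<2x$, and the sum of these $x_j$ is less than $4x$.

Suppose that $d\le x^\nu$. The intervals with $x_j<x^{1-\delta}$ together contain
at most $x^{1-\delta}/d$ multiples of $d$. On the other intervals \eqref{A}
applies, since $x_j^{1-3\delta}\ge x^{1-4\delta}\ge d$. Therefore
\[
r_d(x)\ll1+\frac{x^{1-\delta}}{d}+\frac{x}{d(\log x)^B}.
\]
As $B$ is arbitrary, $R(\nu)$ follows. Also, \eqref{C} gives
$P(x)=\sum_{n\le x}\mu(n)+O(x^{1-\delta})$, and the sum of $\mu(n)$ is
$O(x(\log x)^{-B})$ by the Prime Number Theorem. This proves \eqref{nobias}.

In the sum $\sum_{n\le x}(a_n-1)\Lambda_k(n)$, the intervals with
$x_j\le x/\log^2x$ contribute $O(x(\log x)^{k-2})$ trivially. On the others we
use \eqref{B}, with $\log x_j=\log x+O(\log\log x)$. Adding the case $f=1$ of
Lemma \ref{lem}, we obtain
\[
T_k(x)=1+\theta_k s(x)+O\bigl((\log x)^{-1/2}\bigr),\qquad
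s(x)=\frac1x\sum_{j\ge j_0}\sigma_j\bigl|I_j\cap(0,x]\bigr|,
\]
where $|\cdot|$ denotes length. If every $\sigma_j$ is $-1$, we get (i) with
$\xi_k=1-\theta_k$. If every $\sigma_j$ is $1$, we get (ii) with
$\xi_k=1+\theta_k$. If $\sigma_j=(-1)^j$, then $s(x_j)=(-1)^j/3+o(1)$, and we
get (iii).
\end{proof}

\section{The construction on $I_j$}

Write $X=x_j$ and $L=\log X$, and let $\PP$ be the set of primes in
$(X^\delta,X^{2\delta}]$. By \eqref{mertens} and partial summation,
\begin{equation}\label{primes}
\sum_{p\in\PP}\frac{(\log p)^{k-1}}{p}
=L^{k-1}\int_\delta^{2\delta}u^{k-2}\,du+O(L^{k-2})\qquad(k\ge1).
\end{equation}
In particular $\sum_{p\in\PP}1/p\to\log2$. Choose $j_0$ so that
$\sum_{p\in\PP}1/p\le1$ and $X^\delta\ge2$ whenever $j\ge j_0$. For
$1\le n\le X$ define
\[
w(n)=\delta\sum_{p\in\PP}\Bigl(\one_{p\mid n}-\frac1p\Bigr).
\]

\begin{theorem}\label{thm3}
For $j\ge j_0$, the numbers $b_n=\lambda(n)w(n)$, $n\in I_j$, lie in $[-1,1]$
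and satisfy \eqref{A}, \eqref{B} and \eqref{C}.
\end{theorem}

\begin{proof}
A positive integer not exceeding $X$ has at most $1/\delta$ prime factors in
$\PP$, so $-\delta\le w(n)\le1$. We now estimate sums over all $n\le y$, where
$X/2\le y\le X$. In each case, the required estimate follows on subtracting the
result for $y=X/2$.

\smallskip
\emph{Proof of \eqref{A}.} If $q\le X^{1-\delta}$, then $2y/q\ge X^\delta$, and
\eqref{pnt} gives
\[
\sum_{\substack{n\le y\\ q\mid n}}\lambda(n)
=\lambda(q)\sum_{m\le y/q}\lambda(m)\ll\frac{X}{qL^B}.
\]
For $d\le X^{1-3\delta}$ and $p\in\PP$, we may take $q$ to be $d$ or the least
common multiple $[d,p]$. Hence
\[
\sum_{\substack{n\le y\\ d\mid n}}\lambda(n)w(n)
\ll\frac{X}{L^B}\sum_{p\in\PP}\Bigl(\frac1{[d,p]}+\frac1{dp}\Bigr)
\le\frac{X}{dL^B}\Bigl(\frac1\delta+2\Bigr),
\]
because $[d,p]=dp$ except for the at most $1/\delta$ primes of $\PP$ which
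divide $d$.

\smallskip
\emph{Proof of \eqref{B}.} Let $p\in\PP$. If $p\nmid m$, then pairing the
divisors $d$ and $pd$ of $pm$ in \eqref{def} gives
\begin{align*}
\Lambda_k(pm)&=\sum_{d\mid m}\mu(d)
\Bigl(\bigl(\log p+\log(m/d)\bigr)^k-\log^k(m/d)\Bigr)\\
&=\sum_{i=0}^{k-1}\binom ki(\log p)^{k-i}\Lambda_i(m).
\end{align*}
There are at most $X/p^2$ integers $m\le y/p$ with $p\mid m$, and for these both
$\Lambda_k(pm)$ and the last sum are $O(L^k)$. So, writing
$F_i(t)=\sum_{n\le t}\lambda(n)\Lambda_i(n)$ and using
$\lambda(pm)=-\lambda(m)$, we have
\begin{multline}\label{onep}
\sum_{n\le y}\lambda(n)\Lambda_k(n)\Bigl(\one_{p\mid n}-\frac1p\Bigr)\\
=-\sum_{i=0}^{k-1}\binom ki(\log p)^{k-i}F_i(y/p)-\frac{F_k(y)}{p}
+O\Bigl(\frac{XL^k}{p^2}\Bigr).
\end{multline}
Note that $X^\delta<p\le X^{1/2}$ and $F_0(y/p)=1$. Thus the term $i=0$ and the
error term are both $O(XL^{k-3/2}/p)$. To the other terms we apply Lemma
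\ref{lem} with $f=\lambda$. Since $\log(2y/p)\asymp L$, the resulting errors are
again $O(XL^{k-3/2}/p)$. Only $F_1$ has a main term, and $F_1$ occurs exactly
once: at $i=1$ if $k\ge2$, and in $F_k(y)/p$ if $k=1$. In either case
\eqref{onep} equals
\[
\frac{ky(\log p)^{k-1}}{p}+O\Bigl(\frac{XL^{k-3/2}}{p}\Bigr).
\]
Multiplying by $\delta$ and summing over $p\in\PP$ by means of \eqref{primes},
we conclude that
\[
\sum_{n\le y}\lambda(n)w(n)\Lambda_k(n)=k\theta_k\,yL^{k-1}+O(XL^{k-3/2}).
\]

\smallskip
\emph{Proof of \eqref{C}.} We have $\lambda\mu=\mu^2$, and the number of
squarefree multiples of $p$ up to $y$ is $Q(y/p)+O(X/p^2)$. By \eqref{sqfree},
\begin{align*}
\sum_{n\le y}\lambda(n)w(n)\mu(n)
&=\delta\sum_{p\in\PP}\Bigl(Q(y/p)-\frac{Q(y)}p
+O\Bigl(\frac X{p^2}\Bigr)\Bigr)\\
&\ll\sum_{p\in\PP}\Bigl(\sqrt{X/p}+\frac X{p^2}\Bigr)
\ll X^{1/2+\delta}+X^{1-\delta}.
\end{align*}
This is $O(X^{1-\delta})$, since $\delta<1/4$.
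\end{proof}

In view of Section \ref{sec:plan}, Theorems \ref{thm1} and \ref{thm2} are now
proved.

\begin{remark}
Standard random rounding shows that both theorems hold with $a_n\in\{0,2\}$. Let
$a_n'\in\{0,2\}$ be independent random variables with means $a_n$. If
$z_n\in[-1,1]$ and at most $N$ of the $z_n$ are nonzero, then Hoeffding's
inequality \cite{Ho} states that $|\sum z_n(a_n'-a_n)|>t$ has probability at
most $2e^{-t^2/(2N)}$. For each integer $x\ge2$, apply this with
$t=3\sqrt{N\log x}$ to the following $2x+1$ weights on $n\le x$: the weights
$\one_{d\mid n}$ for $d\le x$, with $N=x/d$; and the weights $\mu(n)$ and
$\Lambda_k(n)/\log^kx$ for $1\le k\le x$, with $N=x$. The probability that any
of these bounds fails is $O(x^{-7/2})$. By the Borel--Cantelli lemma, almost
surely all of them hold for all large $x$. Replacing $a_n$ by $a_n'$ then alters
$\sum_{d\le x^\nu}|r_d(x)|$ by $O(x^{(1+\nu)/2}\sqrt{\log x})$, and alters
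$P(x)$ and each $S_k(x)$ by $O(x^{2/3})$. None of our conclusions is affected.
\end{remark}

\end{document}
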